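\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\pp}{\overline{p}}
\newcommand{\qq}{\overline{q}}
\newcommand{\rr}{\overline{r}}
\newcommand{\sv}{\overline{s}}
\newcommand{\kk}{\overline{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}

\title{Kolmogorov widths of anisotropic Sobolev classes
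without discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of A.A.~Vasil'eva's theorem on the orders of the
Kolmogorov widths of periodic anisotropic Sobolev and Nikol'skii classes in
$L_{\qq}$, $2\le q_j<\infty$. It covers all parameters of the original statement
and uses neither discretization nor any known estimate for widths. The two
other theorems of the same paper are also reproved.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a direct proof of the main theorem of
Vasil'eva \cite{vas}, which determines the orders of the Kolmogorov widths of
the classes $W^{\rr}_{\pp,\overline{\alpha}}(\T^d)$ and $H^{\rr}_{\pp}(\T^d)$ in
$L_{\qq}(\T^d)$ for $1\le p_j\le\infty$, $2\le q_j<\infty$. Small smoothness and
the endpoint values $p_j=1,\infty$ are included.

Let us fix the notation. A bar marks a vector with $d$ coordinates, as in
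$\pp=(p_1,\dots,p_d)$. For a function $f$ on a product
$\Omega=\Omega_1\times\dots\times\Omega_d$ of probability spaces, the norm
$\|f\|_{\pp}$ of $L_{\pp}=L_{\pp}(\Omega)$ is obtained by taking the
$L_{p_1}$-norm in $x_1$, then the $L_{p_2}$-norm in $x_2$, and so on. The circle
$\T=\R/2\pi\Z$ carries the Lebesgue measure of total mass $1$. Functions are
real-valued (the complex case follows by separating real and imaginary parts).

Let $r_j>0$, $\alpha_j\in\R$, $1\le p_j\le\infty$. The classes are those of
\cite{teml, vas}.

\begin{Def}
A function belongs to $W=W^{\rr}_{\pp,\overline{\alpha}}(\T^d)$ if, for every
$j$, it is the convolution in the variable $x_j$ of some $\varphi_j$,
$\|\varphi_j\|_{\pp}\le1$, with the kernel
$1+2\sum_{l\ge1}l^{-r_j}\cos(lx_j-\alpha_j\pi/2)$.
\end{Def}

\begin{Def}
A function $f$ belongs to $H=H^{\rr}_{\pp}(\T^d)$ if $\|f\|_{\pp}\le1$ and, for
all $j$ and $h\in\R$, its difference of order $\lfloor r_j\rfloor+1$ with step
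$h$ in $x_j$ has $L_{\pp}$-norm at most $|h|^{r_j}$.
\end{Def}

\begin{Def}
For a subset $M$ of a normed space $X$, the Kolmogorov width $d_n(M,X)$ is the
infimum of $\sup_{f\in M}\dist_X(f,L)$ over subspaces $L\subset X$ with
$\dim L\le n$. We allow any real $n\ge0$ here.
\end{Def}

For $d=1$ and $q>2$, the orders of the widths go back to Kashin
\cite{kashin77, kashin81}; the corresponding finite-dimensional problem was
solved by Gluskin \cite{glus81, glus84}. Multivariate classes with isotropic
norms are treated in Temlyakov's book \cite{teml}. Galeev \cite{galeev} admitted
anisotropic norms under additional restrictions on $\pp$, $\qq$ and the
smoothness. These restrictions were removed for $2\le q_j<\infty$ in \cite{vas},
where a fuller history can be found.

To state that result, put
$$
\rho=\Bigl(\sum_{j=1}^d\frac1{r_j}\Bigr)^{-1},\qquad
\beta_j=\frac{\rho}{r_j},\qquad
u_j=\frac1{p_j}-\frac1{q_j},\qquad v_j=\frac12-\frac1{q_j};
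$$
thus $\sum_j\beta_j=1$. For $2\le q_j<\infty$, let $\omega_j=0$ if $p_j>q_j$,
$\omega_j=u_j/v_j$ if $2<p_j\le q_j$, and $\omega_j=1$ if $p_j\le2$. Take a
permutation $\sigma$ with $\omega_{\sigma(1)}\le\dots\le\omega_{\sigma(d)}$, and
put
$$
\mu=\#\{j:\omega_j=0\},\qquad \nu=\#\{j:\omega_j<1\},\qquad
I_i=\{\sigma(i+1),\dots,\sigma(d)\}.
$$
We write $a_+=\max\{a,0\}$. The constants denoted by $C$ or implied by
$\lesssim$, $\gtrsim$, $\asymp$ depend at most on $\pp$, $\qq$, $\rr$, $d$. The
following is Theorem~1 of \cite{vas}, with the harmonic means written out as
sums.

\begin{Trm}
\label{main1}
Let $r_j>0$, $\alpha_j\in\R$, $1\le p_j\le\infty$, $2\le q_j<\infty$ for
$1\le j\le d$, and let $\sum_{j\in I_\mu}u_j/r_j<1$. For $i$ in the set
$J=\{\mu,\dots,\nu\}$ put
$$
\theta_i=\frac{1-\sum_{j\in I_i}u_j/r_j}
{\sum_{j\notin I_i}1/r_j+\sum_{j\in I_i}2/(r_jq_j)}.
$$
If $q_j>2$ for some $j\in I_\nu$ {\rm(}so that $\nu<d${\rm)}, add the index $d$
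to $J$ and put
$$
\theta_d=\rho-\sum_{j\in I_\nu}\beta_j\Bigl(\frac1{p_j}-\frac12\Bigr).
$$
Assume that $\theta=\min_{i\in J}\theta_i$ is attained at only one index. Then
$$
d_n(W,L_{\qq})\asymp d_n(H,L_{\qq})\asymp n^{-\theta},\qquad n\in\N.
$$
\end{Trm}

The other two theorems of \cite{vas} are stated next. They play no part in our
proof of Theorem~\ref{main1}.

\begin{Trm}
\label{main2}
Let $r_j>0$, $\alpha_j\in\R$. Assume that, for some $\nu\in\{0,\dots,d\}$, we
have $1\le p_j\le q_j\le2$ when $j\le\nu$ and $1\le q_j\le p_j\le\infty$ when
$j>\nu$. If $\theta:=\rho-\sum_{j\le\nu}\beta_ju_j>0$, then
$d_n(W,L_{\qq})\asymp d_n(H,L_{\qq})\asymp n^{-\theta}$, $n\in\N$.
\end{Trm}

Let $l_{\pp}^{\kk}$ be the space of $k_1\times\dots\times k_d$ arrays with the
anisotropic norm built from counting measures, and let $B_{\pp}^{\kk}$ be its
unit ball.

\begin{Trm}
\label{balls}
Let $1\le p_j\le\infty$, $2\le q_j<\infty$, $K=k_1\cdots k_d$, $1\le n\le K/2$.
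Then, with constants depending only on $\qq$ and $d$,
$$
d_n(B_{\pp}^{\kk},l_{\qq}^{\kk})\asymp\min_{0\le\omega\le1}\Psi(\omega),\qquad
\Psi(\omega)=(K/n)^{\omega/2}\prod_{j=1}^dk_j^{-\min\{u_j,\,\omega v_j\}}.
$$
\end{Trm}

The function $\log\Psi$ is piecewise affine with breakpoints among the
$\omega_j$, and it increases on $[\max_j\omega_j,1]$. So its minimum is attained
at one of the points $0,\omega_1,\dots,\omega_d$; listing these values gives the
formula of \cite{vas}. (For $n=0$ the width is the norm
$\prod_jk_j^{(-u_j)_+}$ of the identity map.)

The only proof of Theorem~\ref{main1} known to us is the original one. It first
establishes Theorem~\ref{balls}, using Gluskin's theorem and a case analysis
from above, and a group average of a convexity inequality for the anisotropic
norm from below. It then discretizes the classes in both directions, with the
help of the anisotropic Riesz--Thorin theorem, and adds up the estimates over
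the regimes of Theorem~\ref{balls}.

We stay on the torus and do not distinguish these regimes. The exponent $\theta$
is the root of one explicit function $G$. A block of about $N$ harmonics is
approximated by a $k$-dimensional subspace with error $\lesssim k^{-t}N^{G(t)}$
for every $t\ge0$, and the two values $t=\theta\pm\varepsilon$ suffice for the
upper estimate. The lower estimate comes from one orthogonal projection of a
product of Fej\'er kernels and cosines. Besides H\"older's inequality and
duality, we quote only the textbook facts in Theorem~\ref{classic}, all of which
are also used in \cite{vas}.

Most of the tools are known. Lemma~\ref{upper} is a dual form of the
Kashin--Gluskin estimate and a special case of the inequality of Pajor and
Tomczak-Jaegermann \cite{ptj}. The proof we include is that of Plan and
Vershynin \cite{pv} (see also \cite[\S5]{versh}). Kushpel and his coauthors have
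applied this inequality directly to spaces of polynomials; see, e.g.,
\cite{kl}. Interpolation of the dual norms and averaging in lower estimates are
due to Gluskin \cite{glus81}, and both appear in \cite{vas}. In
Lemma~\ref{lower}, the choice of a projected vector as the test functional is as
in Malykhin and Ryutin \cite[Theorem~2]{mr25}; we estimate its norm differently.
Distributing the dimension geometrically among the blocks is the usual device of
\cite{maiorov, kashin81}.

Section~2 contains two general lemmas, and Section~3 deduces
Theorem~\ref{main1} from them. Section~4 is a supplement devoted to
Theorems~\ref{main2} and~\ref{balls}.

\section{Estimates for the distance to a subspace in an anisotropic norm}

In this section $\Omega$ is $\T^d$ or a product of $d$ finite sets with uniform
probability measures, and $2\le q_j<\infty$. We write
$\langle f,h\rangle=\int_\Omega fh$ and $1/q_j+1/q_j'=1$. The norm
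$\|\cdot\|_{\pp}$ is non-decreasing in each $p_j$. The dual of $L_{\qq}$ is
$L_{\qq'}$ (see \cite{bp}), so for a subspace $L\subset L_{\qq}$
\begin{equation}
\label{dual}
\dist_{L_{\qq}}(f,L)=\sup\{\langle f,h\rangle:\ h\perp L,\ \|h\|_{\qq'}\le1\}.
\end{equation}
If $0\le\omega\le1$ and $1/s_j=1/q_j+\omega v_j$, then
$1/s_j'=(1-\omega)/q_j'+\omega/2$, and H\"older's inequality in each variable
gives
\begin{equation}
\label{holder}
\langle f,h\rangle\le\|f\|_{\sv}\|h\|_{\sv'}
\le\|f\|_{\sv}\,\|h\|_{\qq'}^{1-\omega}\|h\|_2^{\omega}.
\end{equation}

\begin{Lem}
\label{upper}
Let $e_1,\dots,e_D$ be orthonormal functions on $\Omega$ with
$\sum_ie_i^2\equiv D$, and let $Ph=\sum_i\langle h,e_i\rangle e_i$. For every
real $k>0$ there is a subspace $L\subset L_{\qq}$ with $\dim L\le k$ such that
$$
\|Ph\|_2\le C(\qq)(D/k)^{1/2}\|h\|_{\qq'}\quad\text{for all }h\perp L.
$$
\end{Lem}

\begin{proof}
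Let $\xi=\sum_i\gamma_ie_i$ with independent standard Gaussian $\gamma_i$, and
let $Q=\max_jq_j$. The variables $\langle\xi,h\rangle$ and $\xi(x)$ are centered
Gaussian with variances $\|Ph\|_2^2$ and $D$. Therefore
$$
\E|\langle\xi,h\rangle|=\sqrt{2/\pi}\,\|Ph\|_2,\qquad
\E\|\xi\|_{\qq}\le(\E\|\xi\|_Q^Q)^{1/Q}=c_Q\sqrt D.
$$
This settles the case $k<1$, with $L=\{0\}$. For $k\ge1$ we may assume that $k$
is an integer. Let $\xi_i$, $\xi_i'$ $(1\le i\le k)$ be copies of $\xi$ and let
$\varepsilon_i$ be random signs, all independent. With suprema over
$\|h\|_{\qq'}\le1$, Jensen's inequality and symmetry give
\begin{align*}
\E\sup_h\sum_i\Bigl(\sqrt{2/\pi}\,\|Ph\|_2-|\langle\xi_i,h\rangle|\Bigr)
&\le\E\sup_h\sum_i\varepsilon_i
 \bigl(|\langle\xi_i',h\rangle|-|\langle\xi_i,h\rangle|\bigr)\\
&\le2\,\E\sup_h\sum_i\varepsilon_i|\langle\xi_i,h\rangle|.
\end{align*}
The last expression does not decrease if the absolute values are removed one at
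a time, because for bounded functions $a$, $b$
\begin{align*}
\sup(a+|b|)+\sup(a-|b|)&\le\sup_{h,h'}\bigl(a(h)+a(h')+|b(h)-b(h')|\bigr)\\
&=\sup(a+b)+\sup(a-b).
\end{align*}
Hence it is at most
$2\,\E\|\sum_i\varepsilon_i\xi_i\|_{\qq}=2\sqrt k\,\E\|\xi\|_{\qq}
\le2c_Q\sqrt{kD}$. Fix $\xi_1,\dots,\xi_k$ for which the first supremum does not
exceed this number, and let $L$ be their span. If $h\perp L$ and
$\|h\|_{\qq'}\le1$, then $k\sqrt{2/\pi}\,\|Ph\|_2\le2c_Q\sqrt{kD}$.
\end{proof}

\begin{Lem}
\label{lower}
Let $\Phi\subset L_{\qq}$ consist of functions with $\|\varphi\|_2=1$ and
$\|\varphi\|_{\qq'}\le A$. Suppose that some random element $\varphi$ of $\Phi$
satisfies $\E\langle\varphi,h\rangle^2\le\|h\|_2^2/D$ for all $h\in L_2$. Then
$$
d_n(\Phi,L_{\qq})\ge\frac1{2\bigl(A+\sqrt{n/D}\bigr)},\qquad n\le D/2.
$$
\end{Lem}

\begin{proof}
Let $L\subset L_{\qq}\subset L_2$, $\dim L\le n$, and let $P$ be the orthogonal
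projection onto $L$. Summing the hypothesis over an orthonormal basis of $L$
gives $\E\|P\varphi\|_2^2\le n/D$. Fix $\varphi\in\Phi$ with
$\|P\varphi\|_2^2\le n/D$ and put $h=\varphi-P\varphi$. Then $h\perp L$ and,
since $q_j'\le2$,
$$
\langle\varphi,h\rangle=1-\|P\varphi\|_2^2\ge\tfrac12,\qquad
\|h\|_{\qq'}\le\|\varphi\|_{\qq'}+\|P\varphi\|_2\le A+\sqrt{n/D}.
$$
Now apply \eqref{dual}.
\end{proof}

\section{Proof of Theorem \ref{main1}}

For real $N\ge1$ put $N_j=\lceil N^{\beta_j}\rceil$; then
$N\le N_1\cdots N_d\le2^dN$ and $N_j^{r_j}\asymp N^\rho$. Let $\cT_N$ be the
space of trigonometric polynomials of degree at most $N_j$ in $x_j$,
$1\le j\le d$, and let
$$
M_N=\{f\in\cT_N:\ \|f\|_{\pp}\le N^{-\rho}\}.
$$

\begin{trma}
\label{classic}
{\rm (see \cite{teml}: Theorem 3.4.6, Corollary 3.4.8, Theorems 3.3.1 and 3.3.2,
respectively).} Let $r_j>0$, $1\le p_j,s_j\le\infty$, $N\ge1$. Then
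\begin{enumerate}
\item[\rm(a)] $W\subset CH$;
\item[\rm(b)] {\rm(Jackson's inequality)}
$\dist_{L_{\pp}}(f,\cT_N)\lesssim N^{-\rho}$ for $f\in H$;
\item[\rm(c)] {\rm(Bernstein's inequality)} $M_N\subset CW$;
\item[\rm(d)] {\rm(Nikol'skii's inequality)}
$\|f\|_{\sv}\lesssim\|f\|_{\pp}\prod_jN_j^{(1/p_j-1/s_j)_+}$ for $f\in\cT_N$.
\end{enumerate}
\end{trma}

In view of (a), we have to estimate $d_n(H,L_{\qq})$ from above and
$d_n(W,L_{\qq})$ from below. Telescoping in (b) represents each $f\in H$ by a
series converging in $L_{\pp}$:
\begin{equation}
\label{series}
f=\sum_{m\ge0}f_m,\qquad f_m\in CM_{2^m}.
\end{equation}

The Fej\'er kernel $\cK_n(x)=\sum_{|l|<n}(1-|l|/n)e^{ilx}$ has mean $1$ and
satisfies $0\le\cK_n\le n$. From this and Parseval's identity,
\begin{equation}
\label{fejer}
\|\cK_n\|_s\le n^{1-1/s}\quad(1\le s\le\infty),\qquad
\|\cK_n\|_2^2=\frac{2n^2+1}{3n}\ge\frac n2.
\end{equation}
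Let $\cV_n=2\cK_{2n}-\cK_n$, and let $V$ be the convolution with the de la
Vall\'ee Poussin kernel $\prod_j\cV_{N_j}(x_j)$. This operator is symmetric, is
the identity on $\cT_N$, and has norm at most $3^d$ in every $L_{\sv}$.

\subsection{The exponent}

For $t\ge0$ put
$$
G(t)=t-\rho+\sum_{j=1}^d\beta_j\bigl(u_j-\min\{2t,1\}\,v_j\bigr)_+.
$$

\begin{Lem}
\label{expo}
Under the hypotheses of Theorem~{\rm\ref{main1}} we have $G(0)<0$, $\theta>0$,
and $G(t)=\kappa(t-\theta)$ near $\theta$ for some $\kappa>0$.
\end{Lem}

\begin{proof}
Since $v_j\ge0$, the function $G$ majorizes the affine functions
\begin{align*}
G_i(t)&=t-\rho+\sum_{j\in I_i}\beta_j(u_j-2tv_j),\qquad\mu\le i\le\nu,\\
G_*(t)&=t-\rho+\sum_{j\in I_\nu}\beta_j(u_j-v_j).
\end{align*}
It is in fact their maximum. If $2t\ge1$, then $G(t)=G_*(t)$, because
$I_\nu=\{j:p_j\le2\}$. If $2t<1$, then $\{j:\omega_j>2t\}=I_i$ for some
$\mu\le i\le\nu$; the number $u_j-2tv_j$ is non-negative for $j$ in this set and
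non-positive for the other $j$, so $G(t)=G_i(t)$. In particular,
$G(0)=G_\mu(0)<0$.

The function $G_i$ has slope
$\sum_{j\notin I_i}\beta_j+\sum_{j\in I_i}2\beta_j/q_j>0$ and root $\theta_i$.
Also, $G_*(t)=t-\theta_d$ if $q_j>2$ for some $j\in I_\nu$, and $G_*=G_\nu$
otherwise. Thus $G(t)=\max_{i\in J}\kappa_i(t-\theta_i)$ with all $\kappa_i>0$.
So $G$ increases and $G(\theta)=0$, whence $\theta>0$. At $t=\theta$ exactly one
term of the maximum is zero and the others are negative, so $G$ coincides with
this term near $\theta$.
\end{proof}

\subsection{The upper estimate}

\begin{Lem}
\label{block}
For all real $N\ge1$, $k>0$ and each fixed $t\ge0$,
$$
d_k(M_N,L_{\qq})\lesssim k^{-t}N^{G(t)};
$$
the constant may depend on $t$.
\end{Lem}

\begin{proof}
Let $t\le1/2$. Apply Lemma~\ref{upper} to the real trigonometric basis of the
polynomials of degree at most $2N_j$ in $x_j$. Here $D\asymp N$ and $V=VP$. For
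the resulting subspace $L$ and all $h\perp L$ with $\|h\|_{\qq'}\le1$, we have
$\|Vh\|_{\qq'}\lesssim1$ and $\|Vh\|_2\lesssim(N/k)^{1/2}$. If $f\in M_N$, then
\eqref{holder} with $\omega=2t$ and Theorem~\ref{classic}(d) give
$$
\langle f,h\rangle=\langle f,Vh\rangle\lesssim\|f\|_{\sv}\,(N/k)^t
\lesssim N^{-\rho+\sum_j\beta_j(u_j-2tv_j)_+}(N/k)^t=k^{-t}N^{G(t)}.
$$
By \eqref{dual}, this is the required estimate.

Passing from $1/2$ to $t>1/2$ multiplies $k^{-t}N^{G(t)}$ by $(N/k)^{t-1/2}$.
This factor is $\gtrsim1$ for $k<\dim\cT_N$, and for other $k$ the width is
zero.
\end{proof}

By Lemma~\ref{expo}, there is $\varepsilon\in(0,\theta)$ with
$G(\theta\pm\varepsilon)=\pm\kappa\varepsilon$. For real $n>0$ and $m\ge0$ put
$$
w_m=\min\{2^{\kappa m}/n,\ n/2^{\kappa m}\},\qquad
k_m=nw_m^{\delta},\qquad \delta=\frac{\varepsilon}{4\theta}.
$$
Use Lemma~\ref{block} with $t=\theta+\varepsilon$ if $2^{\kappa m}\le n$, and
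with $t=\theta-\varepsilon$ otherwise. In both cases
$$
d_{k_m}(M_{2^m},L_{\qq})\lesssim
n^{-\theta}(2^{\kappa m}/n)^{t-\theta}w_m^{-\delta t}
=n^{-\theta}w_m^{\varepsilon-\delta t}\le n^{-\theta}w_m^{\varepsilon/2}.
$$
For $a>0$ we have $\sum_mw_m^a\le2/(1-2^{-\kappa a})$; in particular,
$\sum_mk_m\le Cn$. The series \eqref{series} converges in $L_{\qq}$, since
$\|f_m\|_{\qq}\lesssim2^{mG(0)}$ by Theorem~\ref{classic}(d). Taking the sum of
the approximating subspaces, we get
$$
d_{Cn}(H,L_{\qq})\lesssim\sum_{m\ge0}d_{k_m}(M_{2^m},L_{\qq})
\lesssim n^{-\theta}.
$$
Replacing $n$ by $n/C$ gives the upper estimate.

\subsection{The lower estimate}

Let $I=\{j:\ u_j>\min\{2\theta,1\}v_j\}$ and $b=\sum_{j\in I}\beta_jv_j$. Then
$0\le b<1/2$, and the equality $G(\theta)=0$ can be written as
\begin{equation}
\label{root}
\rho+\sum_{j\in I}\beta_j\Bigl(\frac12-\frac1{p_j}\Bigr)
=\theta+(1-2\theta)_+b.
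\end{equation}
Consider the random polynomial $\varphi(x)=\prod_j\psi_j(x_j-y_j)\in\cT_N$,
where
$$
\psi_j=\cK_{N_j}/\|\cK_{N_j}\|_2\quad(j\in I),\qquad
\psi_j(x_j)=\sqrt2\cos m_jx_j\quad(j\notin I),
$$
and $y\in\T^d$, $m_j\in\{1,\dots,N_j\}$ are independent and uniformly
distributed. By \eqref{fejer},
$$
\|\varphi\|_2=1,\qquad\|\varphi\|_{\qq'}\lesssim N^{-b},\qquad
\|\varphi\|_{\pp}\lesssim N^{\sum_{j\in I}\beta_j(1/2-1/p_j)}.
$$
Hence $\varphi\in CN^{\theta+(1-2\theta)_+b}\,W$ by \eqref{root} and
Theorem~\ref{classic}(c). The Fourier coefficients of both kinds of factors
satisfy $\E|\widehat\psi_j(l)|^2\le2/N_j$ for all $l\in\Z$. So Parseval's
identity in $y$ gives
$$
\E\langle\varphi,h\rangle^2
=\sum_{l\in\Z^d}|\widehat h(l)|^2\prod_{j=1}^d\E|\widehat\psi_j(l_j)|^2
\le\frac{2^d}N\|h\|_2^2.
$$
By Lemma~\ref{lower} with $D=2^{-d}N$,
$$
d_n(W,L_{\qq})\gtrsim\frac{N^{-\theta-(1-2\theta)_+b}}{N^{-b}+\sqrt{n/N}}
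\qquad\text{whenever }N\ge2^{d+1}n.
$$
If $\theta\ge1/2$, take $N=2^{d+1}n$. The denominator is at most $2$, and the
fraction is $\gtrsim n^{-\theta}$. If $\theta<1/2$, define $N$ by
$N^{1-2b}=2^{d+1}n$. The denominator is at most $2N^{-b}$, and the fraction is
$\gtrsim N^{-\theta(1-2b)}\asymp n^{-\theta}$. Theorem~\ref{main1} is proved.
\qed

\begin{Rem}
The lower estimate uses only the equality $G(\theta)=0$. It therefore remains
true when $\min_{i\in J}\theta_i$ is attained at several indices.
\end{Rem}

\section{Proof of Theorems \ref{main2} and \ref{balls}}

We begin with Theorem~\ref{balls}, which follows from the same two lemmas.

\begin{proof}[\bf Proof of Theorem \ref{balls}]
Let $\Omega=\prod_j\Z/k_j\Z$, and let $\Delta$ be the $n$-width of the unit ball
of $L_{\pp}(\Omega)$ in $L_{\qq}(\Omega)$. Then
$d_n(B_{\pp}^{\kk},l_{\qq}^{\kk})=\Delta\prod_jk_j^{-u_j}$. Put
$$
F(\omega,\lambda)=(K/n)^{\omega/2}\prod_j\lambda_j^{u_j-\omega v_j},\qquad
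0\le\omega\le1,\quad1\le\lambda_j\le k_j.
$$
The assertion is that $\Delta\asymp\min_\omega\max_\lambda F$.

{\it The upper estimate.} Apply Lemma~\ref{upper} with $k=n$ to the normalized
indicators of the points, so that $D=K$ and $P$ is the identity. For $\sv$ as in
\eqref{holder} we have
$\|f\|_{\sv}\le\|f\|_{\pp}\prod_jk_j^{(u_j-\omega v_j)_+}$. Now \eqref{dual} and
\eqref{holder} give $\Delta\lesssim\max_\lambda F(\omega,\lambda)$ for each
$\omega$.

{\it The lower estimate.} Fix $\lambda$. Take the indicator of a uniformly
shifted box with sides $\lceil k_j/\lambda_j\rceil$, multiply its values by
independent random signs, and normalize it in $L_2$. The resulting function
$\varphi$ satisfies $\E\langle\varphi,h\rangle^2=\|h\|_2^2/K$ and, for every
$\sv$, $\|\varphi\|_{\sv}\le2^d\prod_j\lambda_j^{1/2-1/s_j}$. By
Lemma~\ref{lower},
$$
\Delta\gtrsim\prod_j\lambda_j^{u_j-v_j}\cdot
\min\Bigl\{\prod_j\lambda_j^{v_j},\ \sqrt{K/n}\Bigr\}
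=\min_\omega F(\omega,\lambda).
$$
Since $\log F$ is affine in $\omega$ and affine in $(\log\lambda_j)_j$, von
Neumann's minimax theorem gives
$\max_\lambda\min_\omega F=\min_\omega\max_\lambda F$. None of the constants
depends on $\pp$.
\end{proof}

In \cite{vas}, Theorem~\ref{main2} is deduced from the theorem of Malykhin and
Ryutin \cite{mr17} on products of octahedra, whose proof uses vector balancing
and the Gaussian correlation inequality. A weaker version, with a small constant
in place of their $1/2$ in the restriction on $n$, is enough. We prove it by
counting exceptional sets, as Malykhin does for independent coordinates in
\cite[\S3.2]{mal}. Below, $\R^{ab}$ is split into $b$ blocks of length $a$,
$|\cdot|$ is the Euclidean norm, and the norm $\|x\|_{2,1}$ of $l_{2,1}^{a,b}$
is the sum of the Euclidean norms of the blocks of $x$.

\begin{Lem}
\label{octa}
Let $\Sigma\subset\R^{ab}$ consist of the vectors having in each block exactly
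one non-zero coordinate, equal to $\pm1$. Let $c=1/200$. Then
$d_n(\Sigma,l_{2,1}^{a,b})\ge cb$ for $n\le cab$.
\end{Lem}

\begin{proof}
Let $x$ be uniformly distributed on $\Sigma$, and let $P$ be an orthogonal
projection. Given the support $S$ of $x$, realize $x$ as the vector of signs of
a standard Gaussian vector $\gamma\in\R^S$; then
$\E(\gamma\,|\,x)=\sqrt{2/\pi}\,x$. Let $\lambda_i\in[0,1]$ be the eigenvalues
of $(P_{ij})_{i,j\in S}$. For fixed $S$, Jensen's inequality gives
$$
\E e^{|Px|^2/(2\pi)}\le\E e^{|P\gamma|^2/4}
=\prod_i(1-\lambda_i/2)^{-1/2}\le2^{\sum_i\lambda_i}
\le\prod_{i\in S}(1+P_{ii}).
$$
The blocks are independent, so the mean of the last product over $S$ is at most
$e^{(\rank P)/a}$. By Markov's inequality,
\begin{equation}
\label{tail}
\mathsf P\{|Px|^2\ge b/2\}\le\exp\Bigl(\frac{\rank P}a-\frac b{4\pi}\Bigr).
\end{equation}

Suppose that $\dim L\le cab$ and that for each $x\in\Sigma$ there is $y\in L$
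with $\|x-y\|_{2,1}\le cb$. The set $Z$ of blocks in which $x-y$ has Euclidean
norm greater than $1$ has at most $cb$ elements. Over the other blocks, the
squared norms add up to at most $cb\le b/2$. Let $P_Z$ be the orthogonal
projection onto the span of $L$ and the coordinate vectors of the blocks in $Z$.
Then $\rank P_Z\le2cab$ and, since $|x|^2=b$, we have $|P_Zx|^2\ge b/2$. There
are at most $(e/c)^{cb}$ possible sets $Z$. So \eqref{tail} yields
$1\le(e/c)^{cb}e^{2cb-b/(4\pi)}$, which is false for $c=1/200$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
{\it The upper estimate.} In \eqref{series} we have
$\|f_m\|_{\qq}\lesssim2^{-m\theta}$ by Theorem~\ref{classic}(d). So the space
$\cT_{2^m}$, of dimension $\asymp2^m$, approximates $H$ with error
$\lesssim2^{-m\theta}$.

{\it The lower estimate.} Let $N=n/c$, $a=\prod_{j\le\nu}N_j$,
$b=\prod_{j>\nu}N_j$. Let $\Gamma_j\subset\T$ be the subgroup of order $N_j$.
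Identify $\R^{ab}$ with the functions on $\Gamma=\prod_j\Gamma_j$, the blocks
being indexed by the last $d-\nu$ coordinates. Put
$$
Ty(x)=\sum_{z\in\Gamma}y_z\prod_{j=1}^d\frac{\cK_{N_j}(x_j-z_j)}{N_j},\qquad
Rf=(Vf)|_\Gamma.
$$
The polynomial $Ty\in\cT_N$ interpolates $y$ on $\Gamma$, so $RTy=y$. Since
$\sum_{z\in\Gamma_j}\cK_{N_j}(\cdot-z)\equiv N_j$, for $y\in\Sigma$ and fixed
$x_{\nu+1},\dots,x_d$ the function $Ty$ is a convex combination of shifts of
$\pm\prod_{j\le\nu}\cK_{N_j}(x_j)/N_j$. Hence \eqref{fejer} and
Theorem~\ref{classic}(c) give
$$
T\Sigma\subset CN^\rho\prod_{j\le\nu}N_j^{-1/p_j}\cdot W.
$$
Next, $\|\cV_{N_j}\|_1\le3$ and
$\sum_{z\in\Gamma_j}|\cV_{N_j}(\cdot-z)|\le5N_j$, by the above identity for the
subgroups of orders $N_j$ and $2N_j$. By H\"older's inequality, the positive
operator $g\mapsto(|\cV_{N_j}|*g)|_{\Gamma_j}$ from $L_s(\T)$ to $l_s^{N_j}$ has
norm at most $5N_j^{1/s}$. Apply this in $x_1,\dots,x_d$ in turn, using
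Minkowski's integral inequality, with $s=q_j\le2$ for $j\le\nu$ and $s=1$ for
$j>\nu$. We get
$\|Rf\|_{2,1}\le5^d\,b\,\|f\|_{\qq}\prod_{j\le\nu}N_j^{1/q_j}$. Since
$n\le cab$, Lemma~\ref{octa} now gives
$$
cb\le d_n(RT\Sigma,l_{2,1}^{a,b})
\lesssim bN^\rho\prod_{j\le\nu}N_j^{-u_j}\cdot d_n(W,L_{\qq})
\asymp b\,n^{\theta}d_n(W,L_{\qq}).
$$
Together with Theorem~\ref{classic}(a), the two estimates prove the theorem.
\end{proof}

\begin{thebibliography}{99}
\itemsep -0.2em

\bibitem{bp} A. Benedek, R. Panzone, ``The spaces $L^p$, with mixed norm'',
{\it Duke Math. J.}, {\bf 28} (1961), 301--324.

\bibitem{galeev} E.M. Galeev, ``Kolmogorov widths in the space $\widetilde L_q$
of the classes $\widetilde W_p^{\overline\alpha}$ and
$\widetilde H_p^{\overline\alpha}$ of periodic functions of several variables'',
{\it Math. USSR-Izv.}, {\bf 27}:2 (1986), 219--237.

\bibitem{glus81} E.D. Gluskin, ``On some finite-dimensional problems of the
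theory of diameters'', {\it Vestn. Leningr. Univ.}, 1981, no.~13, 5--10.

\bibitem{glus84} E.D. Gluskin, ``Norms of random matrices and widths of
finite-dimensional sets'', {\it Math. USSR-Sb.}, {\bf 48}:1 (1984), 173--182.

\bibitem{kashin77} B.S. Kashin, ``The widths of certain finite-dimensional sets
and classes of smooth functions'', {\it Izv. Akad. Nauk SSSR Ser. Mat.},
{\bf 41}:2 (1977), 334--351.

\bibitem{kashin81} B.S. Kashin, ``Widths of Sobolev classes of small-order
smoothness'', {\it Moscow Univ. Math. Bull.}, {\bf 36}:5 (1981), 62--66.

\bibitem{kl} A. Kushpel, J. Levesley, ``Entropy of Sobolev's classes on compact
homogeneous Riemannian manifolds'', arXiv:1504.06508.

\bibitem{maiorov} V.E. Maiorov, ``Discretization of the problem of diameters'',
{\it Uspekhi Mat. Nauk}, {\bf 30}:6 (1975), 179--180.

\bibitem{mal} Yu.V. Malykhin, ``Widths and rigidity'', arXiv:2205.03453.

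\bibitem{mr17} Yu.V. Malykhin, K.S. Ryutin, ``Product of octahedra is badly
approximated in the $\ell_{2,1}$-metric'', arXiv:1606.00738.

\bibitem{mr25} Yu.V. Malykhin, K.S. Ryutin, ``Widths and rigidity of
unconditional sets and random vectors'', {\it Izv. Math.}, {\bf 89}:2 (2025),
261--273; arXiv:2404.10098.

\bibitem{ptj} A. Pajor, N. Tomczak-Jaegermann, ``Subspaces of small codimension
of finite-dimensional Banach spaces'', {\it Proc. Amer. Math. Soc.}, {\bf 97}
(1986), 637--642.

\bibitem{pv} Y. Plan, R. Vershynin, ``Dimension reduction by random hyperplane
tessellations'', {\it Discrete Comput. Geom.}, {\bf 51} (2014), 438--461.

\bibitem{teml} V. Temlyakov, {\it Multivariate Approximation}, Cambridge Univ.
Press, 2018.

\bibitem{vas} A.A. Vasil'eva, ``Kolmogorov widths of anisotropic Sobolev
classes'', arXiv:2406.02995.

\bibitem{versh} R. Vershynin, ``Estimation in high dimensions: a geometric
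perspective'', arXiv:1405.5103.

\end{thebibliography}
\end{document}
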